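\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\dc}{d_{\mathrm c}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}\ }

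\title{\bf A short proof of two-scale stabilization\\ on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-scale stabilization bounds of Lachi\`eze-Rey, Peccati and Yang (2022) for the normal approximation of Poisson functionals. The add-one cost is exchanged for its local version in $L^1$, before any variance is taken, and all off-diagonal terms then vanish. In dimension one, the argument needs only the Mecke formula, a covariance identity that we prove, and the textbook estimates for Stein's equation. It recovers the explicit constants, after correcting one exponent for which we give a counterexample, and it shows that one term of the Kolmogorov bound is superfluous. We also obtain self-contained proofs of the multidimensional bounds, including the one in the convex distance, which holds under weaker assumptions.
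\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Overview}

This note gives a short proof of the {\bf two-scale stabilization} theorem of Lachi\`eze-Rey, Peccati and Yang \cite[Theorem 1.1]{LPY}, and of its two multidimensional companions. The theorem says that a Poisson functional is nearly Gaussian when its add-one cost at a typical point $x$ is close to a quantity determined by the configuration in a small window $\sA_x$. It quantifies the {\bf weak stabilization} of Penrose and Yukich \cite{PY01}, which has its roots in the work of Kesten and Lee \cite{KL96}. Chatterjee and Sen \cite{CS17} had earlier compared two scales to obtain rates for the minimal spanning tree.

The proof in \cite{LPY} applies the Cauchy--Schwarz inequality to Malliavin--Stein bounds. This leaves the variances of two non-local objects, the inner product $\langle DF,-DL^{-1}F\rangle$ and a Skorohod integral. Each variance is expanded into a double integral of four-fold products, whose factors are then localized one at a time. The second expansion involves configurations with an extra point, so a second two-scale discrepancy has to be controlled.

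We know of no other proof of the theorem. Trauthwein \cite{Tr} removed the side conditions from the underlying Kolmogorov inequality and proved $L^q$ estimates, $1\le q\le2$, for Skorohod integrals. Her bounds, and those of Trauthwein and Yukich \cite{TY}, are {\bf second order Poincar\'e inequalities} in the sense of \cite{LPS}, and so involve iterated add-one costs. Shi, Balasubramanian and Polonik \cite{SBP} insert a two-scale decomposition into the inequalities of \cite{LPS}, and keep the second discrepancy. Trinh \cite{Trinh} obtains qualitative limit theorems by approximating with independent blocks.

Our proof rests on one observation. In Stein's identity, the products of add-one costs are tested against \emph{bounded} random variables. They can therefore be exchanged for their local versions at a price measured in $L^1$, by one use of H\"older's inequality. Second moments are then needed only for exactly local quantities, whose off-diagonal terms are zero. Both expansions disappear, and the second discrepancy disappears with them. No chaos decomposition or operator domain is involved. For the convex distance, the additional idea is the Taylor bound \eqref{e:taylor}, which separates the position from the increment.

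The remaining ingredients are known. The covariance identity is in \cite[Chapter 20]{LP} and is a form of Mehler's formula \cite{LPS}. Combining such identities with Stein's method on the Poisson space goes back to \cite{PSTU,PZ}. The monotonicity argument for the Kolmogorov distance is due to Shao and Zhang \cite{SZ} and was brought to this setting in \cite{LPY}. Formula \eqref{e:iso} is the Skorohod isometry, which we derive directly. For convex sets we follow G\"otze's smoothing scheme \cite{Go}, and we use the observation of Schulte and Yukich \cite{SY} that the derivatives of a smoothed indicator are small in mean square.

\subsection{Framework and basic notation}

Let $\eta$ be a proper Poisson measure on a measurable space $(\XX,\mathcal X)$, with $\sigma$-finite intensity $\lambda$. A {\bf functional} is a measurable function $U$ of a point configuration $\chi$; we also write $U$ for the random variable $U(\eta)$. For $y\in\XX$ and $\sA\in\mathcal X$, put
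\[
U^y(\chi):=U(\chi+\delta_y),\qquad D_yU:=U^y-U,\qquad U(\sA)(\chi):=U(\chi|_\sA).
\]
We call $D$ the {\bf add-one cost}, and say that $U$ is {\bf $\sA$-local} if $U=U(\sA)$ identically. The $L^q(\PP)$ norm is $\|\cdot\|_q$, and $|\cdot|$ is the Euclidean norm of a vector or tensor. For $K\ge0$ we write $\bar K:=\max(1,K)$.

Fix $\sB\in\mathcal X$ with $\lambda(\sB)<\infty$; otherwise the bounds of \cite{LPY} are infinite. We abbreviate $\int_\sB\cdots\lambda(dx)$ to $\int\cdots dx$. Fix also a family of windows $\{\sA_x:x\in\sB\}\subset\mathcal X$ such that $(x,\chi)\mapsto\chi|_{\sA_x}$ is measurable, and set
\[
\sO:=\{(x,y)\in\sB^2:\sA_x\cap\sA_y\ne\emptyset\},\qquad \nu:=\lambda^2(\sO).
\]
As in \cite{LPY}, the set $\sO$ is taken to be measurable.

\subsection{Main results in the one-dimensional case}

Let $F,G$ be functionals with $0<\sigma^2:=\Var F(\sB)<\infty$, and let $\widehat F:=(F(\sB)-\EE F(\sB))/\sigma$. The {\bf two-scale discrepancy} at $x$ is $\xi_x:=D_xF(\sB)-D_xG(\sA_x)$. For $p\in(4,\infty]$, define
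\begin{align*}
K&:=\sup_{x\in\sB}\big\{\|D_xF(\sB)\|_p+\|D_xG(\sA_x)\|_p\big\},\qquad
\cE:=\Big(\iint_{\sB^2\setminus\sO}\|\xi_x\|_1^{1-4/p}\,dx\,dy\Big)^{1/2},\\
K'&:=\sup_{x,y\in\sB}\big\{\|D_xF(\sB)\|_p+\|D_xG(\sA_x)\|_p+\|(D_xF(\sB))^y\|_p+\|(D_xG(\sA_x))^y\|_p\big\}.
\end{align*}
The Wasserstein distance $\dw$ is defined by $1$-Lipschitz test functions, and the Kolmogorov distance $\dk$ by indicators of half-lines. Let $N$ be standard Gaussian.

\begin{theorem}[Two-scale stabilization in dimension one]\label{t:one}
\leavevmode
\begin{itemize}
\item[\bf (i)] If $K<\infty$, then
\[
\dw(\widehat F,N)\le \bar K^2\,\frac{2\cE+3\sqrt\nu}{\sigma^2}+K^3\,\frac{\lambda(\sB)}{\sigma^3}.
\]
\item[\bf (ii)] If $K'<\infty$, then
\[
\dk(\widehat F,N)\le \bar K'^{\,2}\,\frac{4\cE+6\sqrt\nu}{\sigma^2}+K^3\,\frac{\lambda(\sB)}{\sigma^3}.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \cite{LPY}]\label{r:comp}
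Theorem 1.1 in the arXiv version of \cite{LPY} asserts that
\[
\dw\le3\bar K^3\Big(\frac{\cE+\sqrt\nu}{\sigma^2}+\frac{\lambda(\sB)}{\sigma^3}\Big),\qquad
\dk\le7\bar K'^{\,2}\Big(\frac{\sqrt{\cE^2+\cE'^2}+\sqrt\nu}{\sigma^2}+\frac{\lambda(\sB)}{\sigma^3}\Big),
\]
where $\cE'$ is defined like $\cE$ with $\xi_x^y$ in place of $\xi_x$. Part (i) implies the first bound. Part (ii) implies the second, with $\cE'$ deleted, whenever $K\le7$. For general $K$ it does so once the last term carries the factor $7\bar K'^{\,3}$.

This correction is necessary. Take $\XX=\sB=[0,1]$ with Lebesgue measure, $\sA_x=\{x\}$, and $F(\chi)=G(\chi)=t\chi(\XX)$ with $t\ge1$. Then $\cE=\cE'=\nu=0$, $K'=4t$ and $\sigma=t$, so the second bound reads $\dk\le112/t$. But $\widehat F$ is a centered Poisson variable that does not depend on $t$.
\end{remark}

\begin{remark}[Two by-products]
The proof is linear in the discrepancy: by \eqref{e:W}, \eqref{e:K} and \eqref{e:interp}, one may replace $\cE$ in Theorem \ref{t:one} by $\int\|\xi_x\|_1^{1-2/p}dx$. If $\sigma^2\asymp\lambda(\sB)$ and $\|\xi_x\|_1\le a$ for all $x$, the discrepancy thus contributes $a^{1-2/p}$ instead of $a^{1/2-2/p}$. Moreover, the assumption $K'<\infty$ can be dropped at the price of a constant depending on $p$; see Remark \ref{r:noK}.
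\end{remark}

\subsection{Main results in the multi-dimensional case}

Let $F_i,G_i$, $1\le i\le m$, be functionals with $F_i(\sB)\in L^2$, and fix $\sigma_i>0$. Write $\widehat{\mathbf F}$ for the vector with entries $\widehat F_i:=(F_i(\sB)-\EE F_i(\sB))/\sigma_i$. Let $\xi_{i,x}$ be the discrepancy of the pair $(F_i,G_i)$, and let $K$ now be the largest of the constants $K$ of these pairs. Let $N_\Sigma$ be a centered Gaussian vector with covariance $\Sigma$. Put $s:=\sum_i1/\sigma_i$ and
\begin{gather*}
\cE_k:=\Big(\iint_{\sB^2\setminus\sO}\max_i\|\xi_{i,x}\|_1^{1-k/p}\,dx\,dy\Big)^{1/2},\qquad
\gamma_1:=\sum_{i,j}\big|\Sigma(i,j)-\Cov(\widehat F_i,\widehat F_j)\big|,\\
\Gamma_k:=\gamma_1+s^2\cE_k+s^2\sqrt\nu+s^3\lambda(\sB).
\end{gather*}
The distance $d_3$ is defined by the $C^3$ functions whose partial derivatives of orders $2$ and $3$ are bounded by $1$. The distance $d_2$ is defined by the $1$-Lipschitz $C^2$ functions whose Hessian has operator norm at most $1$. The {\bf convex distance} $\dc$ is defined by the indicators of Borel convex sets. When $\Sigma>0$, we set $\beta:=\|\Sigma^{-1/2}\|_{\rm op}$.

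\begin{theorem}[Two-scale stabilization in dimension $m$]\label{t:multi}
Assume that $K<\infty$.
\begin{itemize}
\item[\bf (i)] If $p>4$, then $d_3(\widehat{\mathbf F},N_\Sigma)\le m\bar K^3\,\Gamma_4$. If also $\Sigma>0$, then $d_2(\widehat{\mathbf F},N_\Sigma)\le2\sqrt m\,\beta\bar K^3\,\Gamma_4$.
\item[\bf (ii)] If $p>6$ and $\Sigma>0$, then $\dc(\widehat{\mathbf F},N_\Sigma)\le3000\,m^{5/4}\max(1,\beta\bar K)^3\,(\Gamma_6+s)$.
\end{itemize}
\end{theorem}

In the notation of \cite{LPY}, $\Gamma_k=\gamma_1+\gamma_2^{k,p}+\gamma_3+\gamma_4$. Part (i) implies the theorem labelled ``II'' there, whose constants are $3m\bar K^3$ and $3m\bar K^3b(\Sigma)$ with $b(\Sigma)\ge\beta$. Part (ii) implies the theorem labelled ``III''. That result has four more terms, assumes moment bounds with an extra point, and has a constant of at least $60\,(28m\max(1,\beta\bar K)^3)^{5/2}$.

\subsection{Plan of the paper}

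Section \ref{s:anc} collects the classical tools. The proof of Theorem \ref{t:one} occupies Sections \ref{ss:key} and \ref{ss:one}. Sections \ref{ss:smooth} and \ref{ss:convex} concern Theorem \ref{t:multi} only.

\section{Ancillary results}\label{s:anc}

\subsection{A covariance identity}

We use the {\bf Mecke formula} \cite[Chapter 4]{LP}: for non-negative or integrable $h$,
\[
\EE\int_\sB h(x,\eta-\delta_x)\,\eta(dx)=\int\EE\,h(x,\eta)\,dx .
\]
Likewise, the sum of $h(x,y,\eta-\delta_x-\delta_y)$ over ordered pairs of distinct points of $\eta|_\sB$ has mean $\iint\EE\,h(x,y,\eta)\,dx\,dy$.

Given a configuration $\chi$, draw $t$ uniformly in $[0,1]$, keep each point of $\chi$ independently with probability $t$, and add an independent Poisson measure of intensity $(1-t)\lambda$. Call the result $\chi'$, and define
\[
TU(\chi):=\EE\,U(\chi'),
\]
with the value $0$ if $U(\chi')$ is not integrable. Clearly $T$ preserves $\sA$-locality. Moreover, $\eta'$ has the law of $\eta$, and $(\eta+\delta_y)'$ can be realized as either $\eta'$ or $\eta'+\delta_y$. Jensen's inequality therefore gives, for $1\le q\le\infty$,
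\begin{equation}\label{e:T}
\|TU\|_q\le\|U\|_q,\qquad \|(TU)^y\|_q\le\|U\|_q+\|U^y\|_q .
\end{equation}

\begin{lemma}\label{l:cov}
If $U,V\in L^2$ are $\sB$-local and $\int(\|D_xU\|_2^2+\|D_xV\|_2^2)\,dx<\infty$, then
\[
\Cov(U,V)=\EE\int D_xU\;T(D_xV)\,dx .
\]
\end{lemma}

\begin{proof}
Truncation at $\pm n$ does not increase $|D_xU|$ or $|D_xV|$, so by dominated convergence we may take $U,V$ bounded. Let $\zeta_a$ be Poisson with intensity $a\lambda|_\sB$. For bounded $H$,
\[
\EE H(\zeta_a)=e^{-a\lambda(\sB)}\sum_{n\ge0}\frac{a^n}{n!}\int_{\sB^n}H(\delta_{x_1}+\dots+\delta_{x_n})\,d\lambda^n,
\quad\text{whence}\quad \frac{d}{da}\EE H(\zeta_a)=\int\EE D_xH(\zeta_a)\,dx .
\]
With independent copies $\zeta^1,\zeta^2$, put $c(t):=\EE[U(\zeta_t+\zeta^1_{1-t})V(\zeta_t+\zeta^2_{1-t})]$, so that $c(1)-c(0)=\Cov(U,V)$. The expectation is a convergent power series in the three intensities. Differentiating in each of them, and using
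\[
(U^xV^x-UV)-(U^x-U)V-U(V^x-V)=D_xU\,D_xV,
\]
we get $c'(t)=\int\EE[D_xU(\zeta_t+\zeta^1_{1-t})\,D_xV(\zeta_t+\zeta^2_{1-t})]\,dx$. Given $t$, the pair $(\eta|_\sB,\eta'|_\sB)$ has the law of $(\zeta_t+\zeta^1_{1-t},\zeta_t+\zeta^2_{1-t})$. Integrating over $t\in[0,1]$ gives the claim.
\end{proof}

\subsection{Stein's equation}\label{ss:stein}

We quote \cite[Lemmas 2.3 and 2.4]{CGS}. For each test function $h$ of $\dw$ or $\dk$, the equation
\[
f'(w)-wf(w)=h(w)-\EE h(N)
\]
has a Lipschitz solution $f$ with $|f'|\le1$. At a jump of $h$, the value of $f'$ is defined by the equation. If $h$ is $1$-Lipschitz, then $f'$ is $2$-Lipschitz. If $h=\one_{(-\infty,z]}$, then $wf(w)$ is non-decreasing, with limits $\Phi(z)-1$ and $\Phi(z)$ at $\mp\infty$, where $\Phi(z):=\PP(N\le z)$. In that case $\psi(w):=wf(w)+\one_{\{w>z\}}-\Phi(z)$ is non-decreasing, $|\psi|\le1$, and $|f'(a)-f'(b)|\le|\psi(a)-\psi(b)|$. Integration gives
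\begin{equation}\label{e:mono}
|f(w+a)-f(w)-f'(w)a|\le a\,\big(\psi(w+a)-\psi(w)\big),\qquad w,a\in\RR.
\end{equation}

\section{Proof of the main estimates}

\subsection{Key technical estimates}\label{ss:key}

The first lemma is the only place where the windows are used.

\begin{lemma}\label{l:local}
Let $(Y_x)_{x\in\sB}$ be a jointly measurable family of functionals with values in a Euclidean space. Suppose that $Y_x$ is $\sA_x$-local and that $b:=\sup_x\|Y_x\|_2<\infty$.
\begin{itemize}
\item[\bf (a)] One has $\big\|\int(Y_x-\EE Y_x)\,dx\big\|_2\le b\sqrt\nu$.
\item[\bf (b)] Suppose also that $Y_x$ is real, that $Y_x\equiv0$ whenever $x\notin\sA_x$, and that $\iint\|Y_x^y\|_2^2\,dx\,dy<\infty$. Then every functional $H$ with $|H|\le1$ satisfies
\[
\Big(\EE\int Y_x\,D_xH\,dx\Big)^2\le b^2\lambda(\sB)+\iint_\sO\|D_yY_x\|_2^2\,dx\,dy .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The variables $Y_x$ and $Y_y$ are independent unless $(x,y)\in\sO$, and their covariance is always at most $b^2$.

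(b) Let $Z:=\int_\sB Y_x(\eta-\delta_x)\,\eta(dx)-\int Y_x\,dx$. By the Mecke formula, $\EE\int Y_xD_xH\,dx=\EE[HZ]$, whose square is at most $\EE Z^2$. Expanding $Z^2$ and applying the Mecke formula again,
\begin{align}
\EE Z^2&=\int\EE Y_x^2\,dx+\iint\EE\big[Y_x^yY_y^x-Y_x^yY_y-Y_xY_y^x+Y_xY_y\big]\,dx\,dy\notag\\
&=\int\EE Y_x^2\,dx+\iint\EE[D_yY_x\,D_xY_y]\,dx\,dy.\label{e:iso}
\end{align}
Now $D_yY_x=0$ unless $y\in\sA_x$, and $D_xY_y=0$ unless $y\in\sA_y$. So the last integrand vanishes off the symmetric set $\sO$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second lemma converts our error term into the one used in \cite{LPY}. It includes the case $m=1$, in which $\cE_4=\cE$.

\begin{lemma}\label{l:conv}
Let $j\in\{1,2\}$ and $p>2j+2$, and define $q_j$ by $1/q_j=1/2-j/p$. Then
\[
\int\max_i\|\xi_{i,x}\|_{q_j}\,dx\le\bar K\,(\cE_{2j+2}+\sqrt\nu).
\]
\end{lemma}

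\begin{proof}
If $\|\xi\|_p\le K$, $0<\theta\le1$ and $1/q=\theta+1/p\le1$, then H\"older's inequality for $|\xi|^\theta|\xi|^{1-\theta}$ gives
\begin{equation}\label{e:interp}
\|\xi\|_q\le\bar K\,\|\xi\|_1^\theta .
\end{equation}
The square of the integral in the statement is at most $\iint\max_i\|\xi_{i,x}\|_{q_j}^2\,dx\,dy$. Bound the integrand by $K^2$ on $\sO$, and by \eqref{e:interp} with $2\theta=1-(2j+2)/p$ off $\sO$.
\end{proof}

\subsection{Proof of Theorem \ref{t:one}}\label{ss:one}

With $p':=p/(p-1)$, set
\[
W:=\widehat F,\qquad u_x:=D_xW,\qquad v_x:=\frac{D_xG(\sA_x)}{\sigma},\qquad M:=\frac K\sigma,\qquad \eps:=\int\|u_x-v_x\|_{p'}\,dx .
\]
Then $\|u_x\|_p+\|v_x\|_p\le M$. The functionals $v_x$ and $Tv_x$ are $\sA_x$-local, and they vanish identically if $x\notin\sA_x$. Since $p'\le q_1$, Lemma \ref{l:conv} gives
\begin{equation}\label{e:eps}
M\eps\le\bar K^2(\cE+\sqrt\nu)/\sigma^2 .
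\end{equation}

\step{Step 1: Exchange in $L^1$.}
Let $\tau$ be either the identity or the absolute value. We have
\[
|u_x\tau(Tu_x)-v_x\tau(Tv_x)|\le|u_x-v_x|\,|Tu_x|+|v_x|\,|T(u_x-v_x)|,
\]
so H\"older's inequality and \eqref{e:T} yield
\begin{equation}\label{e:swap}
\int\EE\big|u_x\tau(Tu_x)-v_x\tau(Tv_x)\big|\,dx\le M\eps .
\end{equation}
By Lemma \ref{l:cov}, $S:=\int u_xTu_x\,dx$ has mean $\Var W=1$. Also $\|v_xTv_x\|_2\le M^2$. Using \eqref{e:swap} once for $S$ and once for its mean, and then Lemma \ref{l:local}(a), we obtain
\begin{equation}\label{e:S}
\EE|S-1|\le2M\eps+M^2\sqrt\nu .
\end{equation}

\step{Step 2: Stein's identity.}
Let $h$ and $f$ be as in Section \ref{ss:stein}, and put $R_x:=f(W+u_x)-f(W)-f'(W)u_x$. Lemma \ref{l:cov}, with $U=f(W)$ and $V=W$, gives $\EE[Wf(W)]=\EE[f'(W)S]+\EE\int R_xTu_x\,dx$. Since $|f'|\le1$,
\begin{equation}\label{e:stein}
|\EE h(W)-\EE h(N)|\le\EE|S-1|+\EE\int|R_x|\,|Tu_x|\,dx .
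\end{equation}

\step{Step 3: The Wasserstein distance.}
Here $|R_x|\le u_x^2$ and $\EE[u_x^2|Tu_x|]\le M^3$. Therefore
\begin{equation}\label{e:W}
\dw(W,N)\le2M\eps+M^2\sqrt\nu+M^3\lambda(\sB).
\end{equation}
Together with \eqref{e:eps}, this proves (i).

\step{Step 4: The Kolmogorov distance.}
Let $H:=\psi(W)$ and $Y_x:=v_x|Tv_x|$. By \eqref{e:mono}, $|R_x|\le u_xD_xH$. Since $|D_xH|\le2$, the exchange \eqref{e:swap} gives
\[
\EE\int|R_x|\,|Tu_x|\,dx\le\EE\int u_x|Tu_x|\,D_xH\,dx\le2M\eps+\EE\int Y_x\,D_xH\,dx .
\]
Write $M':=K'/\sigma$. By \eqref{e:T}, $\|Y_x\|_2\le M^2$ and
\[
\|D_yY_x\|_2\le\|Y_x^y\|_2+\|Y_x\|_2\le\|v_x^y\|_4\big(\|v_x\|_4+\|v_x^y\|_4\big)+\|v_x\|_4^2\le M'^2 .
\]
Lemma \ref{l:local}(b) thus bounds $\EE\int Y_xD_xH\,dx$ by $M^2\sqrt{\lambda(\sB)}+M'^2\sqrt\nu$. With \eqref{e:S} and \eqref{e:stein},
\begin{equation}\label{e:K}
\dk(W,N)\le4M\eps+(M^2+M'^2)\sqrt\nu+M^2\sqrt{\lambda(\sB)} .
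\end{equation}
Finally, $1=\EE S\le M^2\lambda(\sB)$, so the last term is at most $M^3\lambda(\sB)$. Together with \eqref{e:eps}, this proves (ii).\qed

\begin{remark}[Dispensing with $K'$]\label{r:noK}
Assume only that $K<\infty$, and let $n:=\lceil 1/(1-4/p)\rceil$. A Poisson variable $P$ of mean $a$ satisfies $\EE P^n=a\,\EE(P+1)^{n-1}$, so $\|P\|_n\le a+n-1$ by induction. For measurable $\sC\subset\sB$, the Mecke formula and H\"older's inequality then give
\[
\int_\sC\|Y_x^y\|_2^2\,dy=\EE[Y_x^2\,\eta(\sC)]\le M^4(\lambda(\sC)+n-1).
\]
Hence Lemma \ref{l:local}(b) applies, and its right-hand side is at most
\[
M^4\Big[\lambda(\sB)+\big(\sqrt{\nu+(n-1)\lambda(\sB)}+\sqrt\nu\big)^2\Big]\le M^4\big(2\sqrt\nu+\sqrt{n\lambda(\sB)}\big)^2 .
\]
Step 4 now yields $\dk(\widehat F,N)\le\bar K^2\sigma^{-2}\big(4\cE+7\sqrt\nu+\sqrt{n\lambda(\sB)}\big)$.
\end{remark}

\subsection{Proof of Theorem \ref{t:multi}(i)}\label{ss:smooth}

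From now on $W:=\widehat{\mathbf F}$, $u_x:=D_xW$, $v_x:=(D_xG_i(\sA_x)/\sigma_i)_{i\le m}$ and $M:=sK$. Then $\|u_x\|_p+\|v_x\|_p\le M$, even when $\RR^m$ carries the $\ell^1$ norm. The operator $T$ acts on each coordinate. For $p>2j+2$, Lemma \ref{l:conv} gives
\begin{equation}\label{e:ej}
e_j:=M\int\|u_x-v_x\|_{q_j}\,dx+M^2\sqrt\nu\le\bar K^2s^2(\cE_{2j+2}+2\sqrt\nu).
\end{equation}
We need the following $L^2$ form of Step 1.

\begin{lemma}\label{l:L2}
Let $j\in\{1,2\}$ and $p>2j+2$. Let $\alpha$ map $\RR^m$ into a Euclidean space, with $\alpha(0)=0$ and $|\alpha(a)-\alpha(b)|\le|a-b|(|a|+|b|)^{j-1}$. Let $\tau$ be the identity or the Euclidean norm. Then $S:=\int\alpha(u_x)\otimes\tau(Tu_x)\,dx$ satisfies $\|S-\EE S\|_2\le M^{j-1}e_j$.
\end{lemma}

\begin{proof}
The integrand differs from $Y_x:=\alpha(v_x)\otimes\tau(Tv_x)$ by at most
\[
|u_x-v_x|(|u_x|+|v_x|)^{j-1}|Tu_x|+|v_x|^j\,|T(u_x-v_x)|,
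\]
whose $L^2$ norm is at most $M^j\|u_x-v_x\|_{q_j}$. Centering does not increase the $L^2$ norm, and Lemma \ref{l:local}(a) applies to $Y$ with $b\le M^{j+1}$.
\end{proof}

In particular, $S_1:=\int u_x\otimes Tu_x\,dx$, whose mean is the covariance matrix of $W$, satisfies
\begin{equation}\label{e:S1}
\|\Sigma-S_1\|_2\le\gamma_1+e_1 .
\end{equation}
For a test function $h$, let $h_t(w):=\EE h(e^{-t}w+\sqrt{1-e^{-2t}}N_\Sigma)$. The Ornstein--Uhlenbeck equation $\partial_th_t=\langle\Sigma,\nabla^2h_t\rangle-w\cdot\nabla h_t$ gives
\begin{equation}\label{e:OU}
\EE h(N_\Sigma)-\EE h_{t_0}(W)=\int_{t_0}^\infty\Lambda(h_t)\,dt,\qquad
\Lambda(\varphi):=\EE\big[\langle\Sigma,\nabla^2\varphi(W)\rangle-W\cdot\nabla\varphi(W)\big].
\end{equation}
When $\nabla^2\varphi$ is bounded, Lemma \ref{l:cov} shows that
\begin{equation}\label{e:Lambda}
\Lambda(\varphi)=\EE\langle\nabla^2\varphi(W),\Sigma-S_1\rangle-\EE\int\big(\nabla\varphi(W+u_x)-\nabla\varphi(W)-\nabla^2\varphi(W)u_x\big)\cdot Tu_x\,dx .
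\end{equation}

For a test function of $d_3$, the partial derivatives of $h_t$ of order $k\in\{2,3\}$ are bounded by $e^{-kt}$. Taylor's formula, with the $\ell^1$ norm on $u_x$ and $Tu_x$, and \eqref{e:OU} with $t_0=0$ give
\[
d_3(W,N_\Sigma)\le\tfrac m2(\gamma_1+e_1)+\tfrac16M^3\lambda(\sB).
\]
For a test function of $d_2$, one Gaussian integration by parts bounds the operator norms of $\nabla^2h_t$ and $\nabla^3h_t$ by $\beta e^{-2t}(1-e^{-2t})^{-1/2}$. This function has integral $\beta$ over $(0,\infty)$, so
\[
d_2(W,N_\Sigma)\le\beta\sqrt m\,(\gamma_1+e_1)+\tfrac\beta2M^3\lambda(\sB).
\]
Both claims now follow from \eqref{e:ej}.\qed

\subsection{Proof of Theorem \ref{t:multi}(ii)}\label{ss:convex}

Apply $\Sigma^{-1/2}$ to $W$, $u_x$ and $v_x$. This preserves the convex distance, and Lemma \ref{l:L2} and \eqref{e:S1} remain valid with $\beta M$, $\beta^2e_j$, $\beta^2\gamma_1$ in place of $M$, $e_j$, $\gamma_1$. By \eqref{e:ej}, it is therefore enough to prove, for $\Sigma=I$, that
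\begin{equation}\label{e:goal}
\kappa:=\dc(W,N)\le1500\,m^{5/4}(\vartheta+\gamma+M),\qquad\text{where }\ \vartheta:=\gamma_1+e_2,\quad\gamma:=M^3\lambda(\sB).
\end{equation}
Here $N,N'$ are standard Gaussian vectors, and $N,N',W$ are independent. Set
\[
\ell:=(3m)^{1/4},\qquad \mu:=m\ell,\qquad r_0:=\kappa/(8\mu).
\]
We may assume that $r_0>M$, since otherwise \eqref{e:goal} is clear. By inner regularity, $\kappa$ is the supremum of $|\Theta(C)|$ over compact convex sets $C$, where $\Theta(C):=\PP(W\in C)-\PP(N'\in C)$. Markov's inequality gives $\PP(|N|_\infty\ge t\ell)\le t^{-4}$.

\step{Step 1: Smoothing.}
Let $Q:=[-1,1]^m$. For $a>0$, the sets $C^{a}:=C+aQ$ and $C^{-a}:=\{w:w+aQ\subset C\}$ are compact and convex. They are obtained from $C$ by dilating or eroding along one axis at a time. Each such operation changes every line section by at most two intervals of length $a$, so
\begin{equation}\label{e:shell}
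|\PP(N\in C^{\pm a})-\PP(N\in C)|\le ma .
\end{equation}
For $z\in aQ$ we have $C^{-2a}\subset C^{-a}-z\subset C\subset C^a-z\subset C^{2a}$. Hence
\[
\Theta(C^a-z)\ge\Theta(C)-2ma,\qquad\Theta(C^{-a}-z)\le\Theta(C)+2ma .
\]
Take $a=2\ell r_0$ and average over $z=r_0N$. This point lies in $aQ$ with probability at least $15/16$, and otherwise we use $|\Theta|\le\kappa$. We obtain
\begin{equation}\label{e:smooth}
\sup_C|\EE\,\Theta(C-r_0N)|\ge\tfrac78\kappa-4\mu r_0=\tfrac38\kappa .
\end{equation}
Fix a non-empty compact convex set $C$. Put $C_r:=\sqrt{1+r^2}\,C$ and $\varphi_r(w):=\PP(w+rN\in C_r)$. This is $h_t$ for $h=\one_C$ and $e^{2t}=1+r^2$, so \eqref{e:OU} becomes
\begin{equation}\label{e:OU2}
\EE\,\Theta(C_{r_0}-r_0N)=-\int_{r_0}^\infty\Lambda(\varphi_r)\,\frac{r\,dr}{1+r^2}.
\end{equation}
We now fix $r\ge r_0$ and estimate $\Lambda(\varphi_r)$.

\step{Step 2: Derivatives.}
For bounded $g$, the partial derivatives of $\EE g(w+rN)$ of order $k\ge1$ are $r^{-k}$ times the inner products of $g(w+rN)$ with the Hermite polynomials of degree $k$ in $N$. Bessel's inequality gives
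\begin{equation}\label{e:bessel}
|\nabla^k\EE g(w+rN)|\le\sqrt{k!}\,r^{-k}\big(\Var g(w+rN)\big)^{1/2}.
\end{equation}
The function $y\mapsto\EE\varphi_r(W+y)$ is the sum of $\EE\,\Theta(C_r-y-rN)$ and $\PP(y+\sqrt{1+r^2}N\in C_r)$. Applying \eqref{e:bessel} to both summands at $y=0$,
\begin{equation}\label{e:mean3}
|\EE\nabla^3\varphi_r(W)|\le\sqrt6\,\big(\kappa r^{-3}+(1+r^2)^{-3/2}\big).
\end{equation}
Next, let $r\ell\rho(w)$ be the sup-norm distance from $w$ to $\partial C_r$, and put $\omega:=(1+\rho)^{-2}$. The variance of $\one_{C_r}(w+rN)$ is at most $1/4$, and at most $\PP(|N|_\infty\ge\ell\rho(w))\le\rho(w)^{-4}$. Since $\min(\frac12,\rho^{-2})\le3\omega$, and since $\rho$ is $(1/r)$-Lipschitz,
\begin{equation}\label{e:der}
|\nabla^k\varphi_r(w)|\le3\sqrt{k!}\,r^{-k}\omega(w),\qquad \omega(w+a)\le(1+|a|/r)^2\,\omega(w).
\end{equation}
If $\rho(w)<t$, then $w\in C_r^{\,tr\ell}\setminus C_r^{-tr\ell}$. Thus \eqref{e:shell} gives $\PP(\rho(W)<t)\le2\kappa+2\mu rt$. Integrating against $2(1+t)^{-3}dt$,
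\begin{equation}\label{e:omega}
\|\omega(W)\|_2^2\le\EE\,\omega(W)\le2\kappa+2\mu r\le18\mu r .
\end{equation}

\step{Step 3: A remainder in product form.}
Let
\[
R(w,a):=\nabla\varphi_r(w+a)-\nabla\varphi_r(w)-\nabla^2\varphi_r(w)a-\tfrac12\nabla^3\varphi_r(w)[a,a].
\]
We claim that
\begin{equation}\label{e:taylor}
|R(w,a)|\le23\,r^{-3}\,\omega(w)\,\alpha_r(a),\qquad\text{where }\ \alpha_r(a):=|a|^2\min(1,|a|/r).
\end{equation}
For $|a|\le r$, Taylor's formula and \eqref{e:der} give this with the constant $2\sqrt{24}$. For $|a|>r$, bounding the four terms separately by \eqref{e:der} gives the constant $12+3+3\sqrt2+\frac32\sqrt6<23$.

\step{Step 4: Conclusion.}
Let $S_2:=\int u_x\otimes u_x\otimes Tu_x\,dx$ and $S_3:=\int\alpha_r(u_x)|Tu_x|\,dx$. By \eqref{e:Lambda} and \eqref{e:taylor},
\[
|\Lambda(\varphi_r)|\le\big|\EE\langle\nabla^2\varphi_r(W),I-S_1\rangle\big|+\tfrac12\big|\EE\langle\nabla^3\varphi_r(W),S_2\rangle\big|+23\,r^{-3}\,\EE[\omega(W)S_3].
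\]
Lemma \ref{l:L2} applies with $j=2$ to the maps $a\mapsto a\otimes a$ and $\frac23\alpha_r$. With \eqref{e:S1} and $e_1\le e_2$, we have
\begin{gather*}
\|I-S_1\|_2\le\vartheta,\qquad\|S_2-\EE S_2\|_2\le M\vartheta,\qquad\|S_3-\EE S_3\|_2\le\tfrac32M\vartheta,\\
|\EE S_2|\le\gamma,\qquad \EE S_3\le M\gamma/r .
\end{gather*}
Split $S_2$ and $S_3$ into their means and their centered parts. Use \eqref{e:mean3} and \eqref{e:omega} for the means, and the Cauchy--Schwarz inequality with \eqref{e:der} and \eqref{e:omega} for everything else. Since $M\le r_0\le r$ and $\kappa=8\mu r_0$,
\begin{align*}
|\Lambda(\varphi_r)|&\le\Big(3\sqrt2+\tfrac32\sqrt6+\tfrac{69}2\Big)\frac{\sqrt{18\mu r}}{r^2}\,\vartheta
+\frac{\sqrt6}2\Big(\frac{8\mu r_0}{r^3}+\frac1{(1+r^2)^{3/2}}\Big)\gamma+23\cdot18\,\frac{\mu r_0}{r^3}\,\gamma\\
&\le183\sqrt\mu\,r^{-3/2}\,\vartheta+\big(424\,\mu r_0r^{-3}+2(1+r^2)^{-3/2}\big)\gamma .
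\end{align*}
The three relevant integrals are
\[
\int_0^\infty\frac{r^{-1/2}\,dr}{1+r^2}=\frac\pi{\sqrt2},\qquad\int_{r_0}^\infty\frac{r_0\,dr}{r^2}=1,\qquad\int_0^\infty\frac{r\,dr}{(1+r^2)^{5/2}}=\frac13 .
\]
So the right-hand side of \eqref{e:OU2} is at most $425\,\mu(\vartheta+\gamma)$ in absolute value, for every $C$. By \eqref{e:smooth},
\[
\kappa\le\tfrac83\cdot425\cdot3^{1/4}m^{5/4}(\vartheta+\gamma)\le1500\,m^{5/4}(\vartheta+\gamma),
\]
which proves \eqref{e:goal}.\qed

\begin{thebibliography}{99}

\bibitem{CS17} Chatterjee, S.; Sen, S. Minimal spanning trees and Stein's method. \emph{Ann. Appl. Probab.} 27(3) (2017), 1588--1645.

\bibitem{CGS} Chen, L. H. Y.; Goldstein, L.; Shao, Q.-M. \emph{Normal approximation by Stein's method}. Springer, Heidelberg, 2011.

\bibitem{Go} G\"otze, F. On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} 19(2) (1991), 724--739.

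\bibitem{KL96} Kesten, H.; Lee, S. The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6(2) (1996), 495--527.

\bibitem{LPY} Lachi\`eze-Rey, R.; Peccati, G.; Yang, X. Quantitative two-scale stabilization on the Poisson space. \emph{Ann. Appl. Probab.} 32(4) (2022), 3085--3145. Statements and constants are quoted from arXiv:2010.13362 (October 2020).

\bibitem{LPS} Last, G.; Peccati, G.; Schulte, M. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{LP} Last, G.; Penrose, M. D. \emph{Lectures on the Poisson process}. Cambridge University Press, Cambridge, 2018.

\bibitem{PSTU} Peccati, G.; Sol\'e, J. L.; Taqqu, M. S.; Utzet, F. Stein's method and normal approximation of Poisson functionals. \emph{Ann. Probab.} 38(2) (2010), 443--478.

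\bibitem{PZ} Peccati, G.; Zheng, C. Multi-dimensional Gaussian fluctuations on the Poisson space. \emph{Electron. J. Probab.} 15 (2010), 1487--1527.

\bibitem{PY01} Penrose, M. D.; Yukich, J. E. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11(4) (2001), 1005--1041.

\bibitem{SY} Schulte, M.; Yukich, J. E. Multivariate second order Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.} 24 (2019), no. 130.

\bibitem{SZ} Shao, Q.-M.; Zhang, Z.-S. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47(1) (2019), 61--108.

\bibitem{SBP} Shi, Z.; Balasubramanian, K.; Polonik, W. A flexible approach for normal approximation of geometric and topological statistics. arXiv:2210.10744 (2022).

\bibitem{Tr} Trauthwein, T. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782 (2022).

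\bibitem{TY} Trauthwein, T.; Yukich, J. E. Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292 (2026).

\bibitem{Trinh} Trinh, K. D. On central limit theorems in stochastic geometry. arXiv:1804.02823 (2018).

\end{thebibliography}
\end{document}
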